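\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eop}{\ \rule{3mm}{3mm}\medskip}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Structure Theorem}

\vspace*{3mm}

{\LARGE\bf for Submanifolds with Degenerate Gauss Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

{\footnotesize{\it Abstract}.
A submanifold of a complex projective space is tangentially degenerate
when its tangent subspace stays fixed along plane generators of positive
dimension. Akivis and Goldberg gave focal criteria for such a submanifold
to be torsal, a hypersurface, or a cone, and stated a structure theorem
by which a reducible submanifold is foliated into torses, hypersurfaces,
and cones. We derive the criteria and the structure theorem from Schur's
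lemma and the computation of one Lie bracket.

The structure theorem needs a correction. We exhibit a submanifold with
reduced focus hypersurfaces for which one of the asserted foliations does
not exist. We prove the original conclusion under an explicit condition
on the focal images, and show that without this condition one still
obtains foliations of the basic types, possibly with larger leaves.

\vspace*{2mm}

{\it Keywords}: degenerate Gauss map, focal images, structure theorem.

{\it $2020$ Subject Classification}: 53A20, 14N05
}

\setcounter{section}{-1}

\section{Introduction}

Let $X$ be an $n$-dimensional submanifold of the complex projective space
$P^N$, and let $r$ be the rank of its Gauss map $x\mapsto T_x(X)$. When
$0<r<n$, one says that $X$ is {\em tangentially degenerate of rank} $r$.
The fibers of the Gauss map are then open parts of subspaces of dimension
$l=n-r$, the {\em plane generators} of $X$. Three types are regarded as
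basic: {\em torses}, which have rank one; {\em hypersurfaces}, which lie
in a subspace of dimension $n+1$; and {\em cones}, whose generators all
contain a fixed subspace of dimension $l-1$.

Akivis [A 57] studied these submanifolds through their focal images.
Griffiths and Harris [GH 79] proposed to describe them by means of cones
and developables, and Akivis, Goldberg, and Landsberg [AGL 99] showed
that this description is incomplete. Akivis and Goldberg [AG 01] then
obtained focal criteria for the basic types (their Theorems 2--4) and a
structure theorem for reducible submanifolds (their Theorem 5); see also
the book [AG 04]. All references to statements and formulas of [AG 01]
below are to its arXiv text.

Later, Piontkowski [P 02] classified the varieties of rank two. Mezzetti
and Tommasi [MT 04] constructed varieties whose focus hypersurfaces have
multiple nonlinear components, a case excluded in [AG 01]. Ran [Ra 19]
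developed the duality of these varieties in the language of scrolls. The
only argument for the structure theorem known to us is that of Akivis and
Goldberg. It uses moving frames and treats separate systems of exterior
quadratic equations in the torsal, irreducible, and reducible cases.

In the present paper two short lemmas replace these computations. They
give Theorems 2--4 of [AG 01] in full. Theorem 5 of [AG 01] cannot be
proved exactly as stated, because it is false: the distribution belonging
to an irreducible block need not be integrable, and a block with multiple
foci need not give leaves of a basic type. For a block one of whose focal
images has no multiple components, we prove the conclusion of that
theorem whenever the distribution is integrable, give a focal condition
which guarantees integrability, and find a substitute for the foliation
in the nonintegrable case.

Both lemmas have classical sources. Lemma 5 combines the diagonalization
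used in Lemma 6 of [AG 01] with Schur's lemma. Lemma 6 is a version, along
a distribution, of C.~Segre's theorem [Se 07] on submanifolds with a
single second fundamental form; Segre's theorem is used in the same
subject in [AG 03]. Our proof of it is a projective form of the familiar
Codazzi argument for a principal normal of multiplicity at least two
(see [O 70], [Re 79]). Related kernel distributions occur in the work of
Wu and Zheng [WZ 02]. The description of $X$ by a pair of vector bundles
and its duality are standard (cf.\ [FP 01], [Ra 19]). Apart from the
linearity of the generators, which is part of the setting, we assume
no result of the theory.

\section{The main results}

All objects are holomorphic, and we identify projective subspaces with the
corresponding subspaces of $V=\mathbf{C}^{N+1}$. The generators $L$ of $X$
and the tangent subspaces $T$ along them are parametrized by a connected
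manifold $M$ of dimension $r$. Hypotheses are imposed at all points of
$M$, and foliations are constructed locally, near a general point.

To a point $x\in L$ and a tangent hyperplane $\xi\in T^\perp$ there
corresponds a second fundamental form $h_{\xi,x}$ on the tangent bundle
$TM$. We keep the two standing assumptions of [AG 01]: $r\geq2$, and $X$
is {\em regular}, that is, some form $h_{\xi,x}$ is nondegenerate. As we
recall in Section 2, one can then write
$h_{\xi,x}(v,w)=B_\xi(v,C_xw)$, where the operators $C_x$ and the
symmetric forms $B_\xi$ depend linearly on $x$ and $\xi$. The polynomials
$$
F(x)=\det C_x,\qquad \Phi(\xi)=\det B_\xi
$$
define the {\em focus hypersurface} and the {\em focus hypercone}. We
consider them up to nonzero scalars. A {\em component} is an irreducible
factor, and a polynomial without multiple components is {\em reduced}.

\begin{theorem}
{\rm (a)} If $F$ and $\Phi$ are reduced, then $X$ is torsal: it carries
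$r$ foliations into torses with generators $L$, each depending on $r-1$
parameters.

{\rm (b)} If the polynomial $F$ is irreducible, then $X$ is a hypersurface.

{\rm (c)} If the polynomial $\Phi$ is irreducible, then $X$ is a cone.
\end{theorem}

These are Theorems 2, 3, and 4 of [AG 01].

A simultaneous block diagonal form of the $C_x$ and $B_\xi$ amounts to a
splitting into subbundles
$$
TM=D_1\oplus\dots\oplus D_s,\qquad \rk D_t=r_t,
$$
which is orthogonal for all the forms $h_{\xi,x}$. We call the $D_t$
{\em blocks}. A block is {\em irreducible} if none of its fibers splits
further in this way, and $X$ is irreducible if $TM$ is. Taking
determinants on the blocks gives $F=F_1\cdots F_s$ and
$\Phi=\Phi_1\cdots\Phi_s$. We shall see that if $D_t$ is irreducible and
one of $F_t,\Phi_t$ is reduced, then the other is the $r_t$th power of a
linear form. Let $\mu_t\geq r_t$ be the multiplicity of this linear form
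in the whole polynomial $\Phi$ or $F$, respectively.

\begin{theorem}
Let $TM$ be a sum of irreducible blocks $D_1,\dots,D_s$. For each block
with $r_t\geq2$, assume that
\begin{itemize}
\item[{\rm (i)}] $F_t$ or $\Phi_t$ is reduced;
\item[{\rm (ii)}] $\mu_t=r_t$, that is, the linear form of this block is
not shared with another block.
\end{itemize}
Then for every $t$ the submanifold $X$ is foliated into irreducible
submanifolds of dimension $l+r_t$ and rank $r_t$ with generators $L$.
They are torses if $r_t=1$. If $r_t\geq2$, they are hypersurfaces when
$F_t$ is reduced, and cones when $\Phi_t$ is reduced. The same conclusion
holds if {\rm (ii)} is replaced by the integrability of $D_t$.
\end{theorem}

This is the conclusion of Theorem 5 of [AG 01]. Condition (i) is implicit
there: that theorem refers to the criteria (b) and (c) above, and its
proof assumes $F_1$ to be reduced. Condition (ii) has no counterpart
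there.

Theorem 2 is a special case of a statement about a single block. Call a
distribution $E\subset TM$ {\em invariant} if all the $C_x$ preserve it,
and {\em admissible} if it is invariant and integrable. Over each leaf of
an admissible distribution, the generators sweep out a submanifold whose
tangent subspace is fixed along $L$. Adjoining to $D_t$ brackets and images
under the $C_x$ until the rank stops growing, we obtain the smallest
admissible distribution $E_t\supset D_t$. Let $\rho_t$ be its rank, and
let $X_t$ denote the corresponding $(l+\rho_t)$-dimensional leaves in $X$.

\begin{theorem}
Let $D_t$ be an irreducible block.

{\rm (a)} If $r_t=1$, then $\rho_t=1$ and the $X_t$ are torses.

{\rm (b)} If $r_t\geq2$ and $F_t$ is reduced, then
$r_t\leq\rho_t\leq\mu_t$. The $X_t$ are hypersurfaces, provided that
$\rho_t=r_t$ or that some component of $F_t$ is a simple component of $F$.

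{\rm (c)} If $r_t\geq2$ and $\Phi_t$ is reduced, then
$r_t\leq\rho_t\leq\mu_t$, and the $X_t$ are cones.

\noindent
The $X_t$ have rank at least $r_t$. If $\rho_t=r_t$, they are irreducible
of rank $r_t$.
\end{theorem}

The proviso in (b) is automatic in the situation considered in [AG 01],
where $F_t$ is irreducible and $F$ has no multiple nonlinear components.
Note also that if $F$ or $\Phi$ is reduced, then by Theorem 3 every
irreducible block is tangent to a foliation of a basic type.

\begin{theorem}
Neither {\rm (i)} nor {\rm (ii)} can be omitted from Theorem $2$, even
when $F$ and $\Phi$ have no multiple nonlinear components.
\end{theorem}

\section{Basic equations and duality}

We regard $L\subset T$ as subbundles of $M\times V$ and write $\partial_v$
for the derivative of a vector-valued function along $v\in TM$. Since $T$
is tangent to $X$ along $L$,
\begin{equation}\label{eq:pair}
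\partial_vL\subset T\qquad\mbox{for all } v\in TM.
\end{equation}
Let $x$ and $\xi$ be sections of $L$ and $T^\perp$. Then
$\langle\xi,x\rangle=\langle\xi,\partial_wx\rangle=0$, and hence
$\langle\partial_v\xi,x\rangle=0$. One more differentiation gives three
expressions for the second fundamental form:
\begin{equation}\label{eq:h}
h_{\xi,x}(v,w)=\langle\xi,\partial_v\partial_wx\rangle
=-\langle\partial_v\xi,\partial_wx\rangle
=\langle\partial_w\partial_v\xi,x\rangle .
\end{equation}
The first is symmetric in $v,w$, because $\partial_{[v,w]}x\in T$. The
second depends only on the values of $\xi,x,v,w$ at the given point.

The {\em dual pair} $T^\perp\subset L^\perp$ also satisfies
(\ref{eq:pair}). By (\ref{eq:h}) it has the same forms $h$, with the roles
of $x$ and $\xi$ exchanged. Up to this point only (\ref{eq:pair}) has been
used.

Now fix sections $x_0,\xi_0$ for which $g=h_{\xi_0,x_0}$ is nondegenerate.
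By (\ref{eq:h}), the map $v\mapsto\partial_vx_0$ from $TM$ to $T/L$ is
injective, and thus an isomorphism. Define $C_x$ and $B_\xi$ by
$$
\partial_vx\equiv\partial_{C_xv}\,x_0\pmod L,\qquad B_\xi=h_{\xi,x_0}.
$$
These are the matrices $x^iC_i$ and $\xi_\alpha B^\alpha$ of [AG 01],
normalized so that $C_{x_0}=I$. From (\ref{eq:h}) and symmetry,
\begin{equation}\label{eq:sym}
h_{\xi,x}(v,w)=B_\xi(v,C_xw)=B_\xi(C_xv,w).
\end{equation}
Consequently $g$ is nondegenerate on each block, and each block is
invariant. Moreover, $F_t$ and $\Phi_t$ are the determinants of
$h_{\xi_0,x}$ and $h_{\xi,x_0}$ on $D_t$. Thus duality preserves the
blocks and exchanges $F_t$ with $\Phi_t$. Since $T$ is spanned by $L$ and
the vectors $\partial_wx_0$, for any bundle $S\supset T$ we have
\begin{equation}\label{eq:S}
\partial_vT\subset S\quad\Longleftrightarrow\quad
B_\xi(v,\cdot)=0\ \mbox{ for all }\xi\in S^\perp .
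\end{equation}

Finally, let $M'\subset M$ be a submanifold with tangent bundle $E$, and
let $X'$ be swept out by the generators over $M'$. At a point $x$ with
$F(x)\neq0$, the tangent subspace of $X'$ is $L+\partial_{C_xE}\,x_0$. It
is independent of $x$ exactly when $E$ is invariant, and then it equals
$T'=L+\partial_Ex_0$. In this case the pair $L\subset T'$ satisfies
(\ref{eq:pair}) over $M'$. Hence (\ref{eq:h})--(\ref{eq:S}) hold for it,
with the operators $C_x|_E$ and with forms $B'_\xi$ on $E$, where
$\xi\in T'^\perp$. For $\xi\in T^\perp$ we have $B'_\xi=B_\xi|_E$. Taking
$S=T'$ in (\ref{eq:S}), we find that the Gauss rank of $X'$ satisfies
\begin{equation}\label{eq:rank}
\rk (g|_E)\leq\rk X'\leq\rk E .
\end{equation}

\section{Proof of Theorem 1}

The first lemma is linear algebra at one point of $M$.

\begin{lemma}
Let $D_t$ be an irreducible block.

{\rm (a)} If $F_t$ is reduced, then the only invariant subspaces of $D_t$
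are $0$ and $D_t$, and every symmetric form on $D_t$ for which all $C_x$
are self-adjoint is a multiple of $g$. In particular,
$B_\xi=\lambda(\xi)g$ on $D_t$ and $\Phi_t=\lambda^{r_t}$ for a linear
form $\lambda$.

{\rm (b)} If $\Phi_t$ is reduced, then $C_x=c(x)I$ on $D_t$ and
$F_t=c^{r_t}$ for a linear form $c$.
\end{lemma}

{\sf Proof.} (a) The characteristic polynomial of $C_x$ on $D_t$ is
$F_t(\tau x_0-x)$. As $F_t$ is reduced, its roots are simple for a general
$x$. By (\ref{eq:sym}), the eigenlines of this $C_x$ are mutually
orthogonal for every $B_\xi$. An invariant subspace $U$ is the sum of some
of these lines. If $W$ is the sum of the others, then
$h_{\xi,y}(W,U)=B_\xi(W,C_yU)=0$ for all $\xi$ and $y$. By irreducibility,
$U=0$ or $U=D_t$.

If $b$ is a form as in the statement, choose $\kappa\in\mathbf C$ for which
$b-\kappa g$ is degenerate. Its kernel is nonzero and invariant, so
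$b=\kappa g$.

(b) By (a) for the dual pair, $h_{\xi_0,x}=c(x)g$ on $D_t$. Now use
(\ref{eq:sym}). \eop

The second lemma contains all the remaining differentiation. It does not
require regularity.

\begin{lemma}
Let $L\subset T$ be any pair of bundles satisfying $(\ref{eq:pair})$. Let
$\Delta$ be a distribution of one of the two forms
$$
\Delta=\{v:\partial_vK\subset L\}\qquad\mbox{or}\qquad
\Delta=\{v:\partial_vT\subset S\},
$$
where $K\subset L$ or $T\subset S$ is a subbundle of corank one. If some
form $h_{\xi,y}$ has rank at least two on $\Delta$, then $\Delta$ is
integrable, and $K$, respectively $S$, is constant on its leaves.
\end{lemma}

{\sf Proof.} The second case is the first one for the dual pair and
$K=S^\perp$. In the first case, let $x$ be a section of $K$, and let
$v,w,z$ be vector fields in $\Delta$. Since $\partial_zx\in L$, formula
(\ref{eq:h}) gives $h_{\xi,x}(\cdot,z)=0$. In particular $y\notin K$, and
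we can write $\partial_vx\equiv\alpha(v)y\pmod K$ with a 1-form $\alpha$
on $\Delta$. Derivatives along $\Delta$ carry $K$ into $L$, and therefore
$$
\partial_{[v,w]}x\equiv\alpha(w)\,\partial_vy-\alpha(v)\,\partial_wy
\pmod L .
$$
Pairing with $-\partial_z\xi\in L^\perp$, we obtain
$$
0=h_{\xi,x}(z,[v,w])
=\alpha(w)\,h_{\xi,y}(z,v)-\alpha(v)\,h_{\xi,y}(z,w).
$$
If $\alpha(w)\neq0$ for some $w$, then all the covectors
$h_{\xi,y}(\cdot,v)$ on $\Delta$ are multiples of $h_{\xi,y}(\cdot,w)$,
contrary to the rank assumption. Hence $\alpha=0$, that is,
$\partial_vK\subset K$ for $v\in\Delta$. Conversely, this inclusion
implies $v\in\Delta$. So $\Delta$ is the kernel of the differential of the
map $u\mapsto K_u$ from $M$ to a Grassmannian, and the fibers of this map
are its leaves. \eop

{\sf Proof of Theorem 1.} (a) At a point of $M$, split the tangent space
into irreducible blocks. By Lemma 5, each $\Phi_t$ is an $r_t$th power.
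Since $\Phi$ is reduced, all $r_t=1$. The blocks are thus the eigenlines
of a general $C_x$, and they form $r$ holomorphic invariant line fields.
By (\ref{eq:rank}), their integral curves give torses.

(b) Here $TM$ is an irreducible block, so $B_\xi=\lambda(\xi)g$. Put
$S=(\ker\lambda)^\perp$. By (\ref{eq:S}), Lemma 6 applies with
$\Delta=TM$. Hence $S$ is a fixed $P^{n+1}$ containing $X$.

(c) Similarly $C_x=c(x)I$, and Lemma 6 applies to $K=\ker c$ with
$\Delta=TM$. Hence $K$ is a fixed $P^{l-1}$ lying in all the
generators. \eop

\section{Proof of Theorems 2 and 3}

{\sf Proof of Theorem 3.} The assertions on the rank of $X_t$ follow from
(\ref{eq:rank}). If $E_t=D_t$, then the second fundamental forms of $X_t$
include the restrictions of all $h_{\xi,x}$ to $D_t$, so $X_t$ is
irreducible. Part (a) holds because a line field is integrable.

(c) By Lemma 5, $C_x=c(x)I$ on $D_t$, and $c(x_0)=1$. For $K=\ker c$, the
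distribution of Lemma 6 is
$$
\Delta=\{v: C_xv=c(x)v\ \mbox{ for all } x\in L\}.
$$
It is invariant and contains $D_t$, on which $g$ has rank $r_t\geq2$. By
Lemma 6, $\Delta$ is admissible and $K$ is constant along it. Hence
$E_t\subset\Delta$, and each $X_t$ is a cone with vertex $K$. Since
$c^{\rk\Delta}$ divides $F$, we have $\rho_t\leq\mu_t$.

(b) Let $E\supset D_t$ be an admissible distribution, and let $T'$ and
$B'_\xi$ be defined on its leaves as in Section 2. Write $E=D_t\oplus W$,
where $W$ is the intersection of $E$ with the sum of the other blocks.
Then $W$ is invariant. Assume for the moment that
\begin{equation}\label{eq:orth}
B'_\xi(D_t,W)=0\qquad\mbox{for all }\xi\in T'^\perp .
\end{equation}
By Lemma 5, $B'_\xi=\lambda'(\xi)g$ on $D_t$, where $\lambda'$ is a linear
form on $T'^\perp$ with $\lambda'(\xi_0)=1$. For
$S=(\ker\lambda')^\perp$, formula (\ref{eq:S}) gives
$$
\Delta:=\{v\in E:\partial_vT'\subset S\}
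=\{v\in E: B'_\xi(v,\cdot)=\lambda'(\xi)\,g(v,\cdot)
\mbox{ on $E$ for all }\xi\}.
$$
This distribution contains $D_t$ by (\ref{eq:orth}) and is invariant by
(\ref{eq:sym}). By Lemma 6, applied on the leaves of $E$, it is
admissible, and $S$ is constant along it. Hence $E_t\subset\Delta$.

First take $E=TM$. Then (\ref{eq:orth}) holds by the definition of blocks,
$\lambda'=\lambda$, and $\lambda^{\rk\Delta}$ divides $\Phi$. This proves
$\rho_t\leq\mu_t$.

Next take $E=E_t$. If (\ref{eq:orth}) holds, then $\Delta=E_t$, so each
$X_t$ lies in a fixed subspace $S$ and has codimension one in it. It
remains to verify (\ref{eq:orth}). If $\rho_t=r_t$, then $W=0$. Otherwise,
by hypothesis, there is a point $x$ with $F_t(x)=0$ and $F_j(x)\neq0$ for
$j\neq t$. The operator $C_x$ kills a vector $v\neq0$ of $D_t$ and maps
$W$ onto itself. Thus
$$
B'_\xi(v,W)=B'_\xi(v,C_xW)=B'_\xi(C_xv,W)=0 .
$$
The vectors of $D_t$ that are $B'_\xi$-orthogonal to $W$ form an invariant
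subspace. It contains $v$, so by Lemma 5 it is all of $D_t$. \eop

{\sf Proof of Theorem 2.} If $r_t=1$, if $\mu_t=r_t$, or if $D_t$ is
integrable, then $\rho_t=r_t$, and Theorem 3 gives the assertion. \eop

When $\rho_t=r_t$, the focus hypersurface of $X_t$ is $F_t$, and the
equation of its focus hypercone restricts to $\Phi_t$ on $T^\perp$. So if
the polynomial $F_t$ or $\Phi_t$ is irreducible and $r_t\geq 2$, the leaves
themselves satisfy the hypothesis of Theorem 1(b) or 1(c).

\section{Examples: proof of Theorem 4}

A pair $L\subset T$ which satisfies (\ref{eq:pair}), has
$\rk T/L=\dim M$, and has a nondegenerate form $h_{\xi,x}$, defines a
regular submanifold with generators $L$, by Section 2.

We shall also use the {\em join with a conic}. Put
$k(\tau)=(1,\tau,\tau^2)$ and consider, over $M\times\mathbf C$, the pair
$$
L\oplus\operatorname{span}(k)\subset T\oplus\operatorname{span}(k,\dot k)
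$$
in $V\oplus\mathbf C^3$. Its second fundamental forms are
$h_{\xi,x}+\eta e\,d\tau^2$, where $e$ and $\eta$ are the new coordinates
of the point and of the tangent hyperplane. The join is therefore
reducible. It has one new block, spanned by $\partial_\tau$, with focal
polynomials $e$ and $\eta$.

\medskip

\noindent
{\bf Example 1} (condition (ii) is needed). On
$M=\{(p,q,z)\in\mathbf C^3: z\neq0\}$ consider the hyperplanes $\xi_0$ of
$P^6$ given by
$$
\langle\xi_0,x\rangle=\varphi
=x^1+x^2p+x^3p^2+x^4z+x^5qz+x^6q^2z+x^7(z^2+2pq),
$$
where $x^1,\dots,x^7$ are the coordinates of $x$. Let $T=\{\varphi=0\}$
and $L=\{\varphi=\varphi_p=\varphi_q=\varphi_z=0\}$. Then (\ref{eq:pair})
holds, and $x^3,x^6,x^7$ are coordinates on $L$. By the last expression in
(\ref{eq:h}), $h_{\xi_0,x}$ is the Hessian of $\varphi$ in $p,q,z$. The
equation $\varphi_q=0$ gives $\varphi_{qz}=x^5+2x^6q=-2x^7p/z$. Hence
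$$
\tfrac12h_{\xi_0,x}=a\,dp^2+2c\,dp\,dq+b\,dq^2+c\,\theta^2,\qquad
\theta=dz-\frac pz\,dq,
$$
where $a=x^3$, $b=x^6z-x^7p^2/z^2$, and $c=x^7$ are again coordinates on
$L$. We obtain a regular hypersurface of rank three with the blocks
$D_1=\ker\theta$ and $D_2=\operatorname{span}(\partial_z)$. Here
$F_1=ab-c^2$ and $F_2=c$. As $F_1$ is irreducible, $D_1$ contains no
invariant line and is an irreducible block. But
$$
\theta\wedge d\theta=-\frac1z\,dp\wedge dq\wedge dz\neq0,
$$
so {\em $D_1$ has no integral surfaces}.

To get an example which is not itself of a basic type, let
$X\subset P^9$ be the join of this hypersurface with a conic. Then $n=7$,
$l=3$, $r=4$, the blocks have orders $2,1,1$, and
$$
F=(ab-c^2)\,c\,e,\qquad \Phi=\lambda^3\eta .
$$
Thus $F$ is reduced and (i) holds, while $\mu_1=3>r_1$. The submanifold
$X$ spans $P^9$, so it is not a hypersurface. It is neither a cone nor
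torsal, since $F$ has a nonlinear component.

A general $C_x$ has simple spectrum, and $D_1$ has no invariant line.
Hence the only invariant planes are $D_1$ and
$\operatorname{span}(\partial_z,\partial_\tau)$. The first has no integral
surfaces. The second gives joins of torses with the conic, which are
reducible. So $X$ contains no irreducible submanifold of rank two with
generators $L$, contrary to Theorem 5 of [AG 01]. The step of [AG 01]
that fails is the passage from equation (45) to equation (46): the two
terms of (45) need not vanish separately, even if the matrices of the two
blocks are not proportional.

\medskip

\noindent
{\bf Example 2} (condition (i) is needed). Let $y_j(p,q)\in\mathbf C^6$ be
the vector of coefficients of $1,\sigma,\dots,\sigma^5$ in
$\sigma^j\exp(\sigma p+\sigma^2q)$. Then $y_0,\dots,y_5$ is a basis,
$\partial_py_j=y_{j+1}$, and $\partial_qy_j=y_{j+2}$. The pair
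$L=\operatorname{span}(y_0,y_1)$, $T=\operatorname{span}(y_0,\dots,y_3)$
defines a threefold $Y$ spanning $P^5$. It is formed by asymptotic
tangents of a surface, a well-known type (see [MT 02], [P 02]). For
$x=ay_0+by_1$ and $\xi_j=\langle\xi,y_j\rangle$,
$$
h_{\xi,x}=2b\,\xi_4\,dp\,dq+(a\xi_4+b\xi_5)\,dq^2 .
$$
The forms $dp\,dq$ and $dq^2$ cannot be diagonalized simultaneously, so
$Y$ is irreducible. The operator $C_{y_0}$ is nilpotent, with kernel
spanned by $\partial_p$.

The join of $Y$ with a conic has $l=2$, integrable blocks of orders $2$
and $1$, and
$$
F=b^2e,\qquad \Phi=\xi_4^2\,\eta .
$$
The multiple components are linear, and the two blocks share no
component. The invariant planes are
$\operatorname{span}(\partial_p,\partial_\tau)$ and
$\operatorname{span}(\partial_p,\partial_q)$. The first again gives
reducible joins. The second gives joins of $Y$ with a point. These have
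dimension four and span a $P^6$, so they are not hypersurfaces. Nor are
they cones with a vertex of dimension $l-1=1$, since on such a cone all
the $C_x$ are scalar, whereas $C_{y_0}$ is not.

Examples 1 and 2 prove Theorem 4. \eop

\begin{thebibliography}{AGL 99}

\bibitem[A 57]{A57} Akivis, M. A., {\em Focal images of a surface of rank
$r$} (Russian), Izv. Vyssh. Uchebn. Zaved. Mat. \textbf{1957}, no. 1,
9--19.

\bibitem[AG 01]{AG01} Akivis, M. A. and V. V. Goldberg, {\em On the
structure of submanifolds with degenerate Gauss maps}, Geom. Dedicata
\textbf{86} (2001), 205--226; arXiv:math/0002093.

\bibitem[AG 03]{AG03} Akivis, M. A. and V. V. Goldberg, {\em Varieties
with degenerate Gauss maps with multiple foci and twisted cones}, Russian
Math. (Iz. VUZ) \textbf{47} (2003), no. 11, 1--11; arXiv:math/0310446.

\bibitem[AG 04]{AG04} Akivis, M. A. and V. V. Goldberg, {\em Differential
geometry of varieties with degenerate Gauss maps}, Springer, New York,
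2004.

\bibitem[AGL 99]{AGL99} Akivis, M. A., V. V. Goldberg, and J. M.
Landsberg, {\em On the Griffiths--Harris conjecture on varieties with
degenerate Gauss mappings}, arXiv:math/9908079.

\bibitem[FP 01]{FP01} Fischer, G. and J. Piontkowski, {\em Ruled
varieties}, Vieweg, Braunschweig, 2001.

\bibitem[GH 79]{GH79} Griffiths, P. A. and J. Harris, {\em Algebraic
geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{12} (1979), 355--452.

\bibitem[MT 02]{MT02} Mezzetti, E. and O. Tommasi, {\em On projective
varieties of dimension $n+k$ covered by $k$-spaces}, Illinois J. Math.
\textbf{46} (2002), no. 2, 443--465.

\bibitem[MT 04]{MT04} Mezzetti, E. and O. Tommasi, {\em Some remarks on
varieties with degenerate Gauss image}, Pacific J. Math. \textbf{213}
(2004), no. 1, 79--88.

\bibitem[O 70]{O70} Otsuki, T., {\em On principal normal vector fields of
submanifolds in a Riemannian manifold of constant curvature}, J. Math.
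Soc. Japan \textbf{22} (1970), no. 1, 35--46.

\bibitem[P 02]{P02} Piontkowski, J., {\em Developable varieties of Gauss
rank $2$}, Internat. J. Math. \textbf{13} (2002), no. 1, 93--110.

\bibitem[Ra 19]{Ra19} Ran, Z., {\em Gaussian scrolls, Gaussian flags and
duality}, arXiv:1909.03307.

\bibitem[Re 79]{Re79} Reckziegel, H., {\em Completeness of curvature
surfaces of an isometric immersion}, J. Differential Geom. \textbf{14}
(1979), 7--20.

\bibitem[Se 07]{Se07} Segre, C., {\em Su una classe di superficie degli
iperspazi legate colle equazioni lineari alle derivate parziali di
$2^\circ$ ordine}, Atti Accad. Sci. Torino \textbf{42} (1907), 559--591.

\bibitem[WZ 02]{WZ02} Wu, H. and F. Zheng, {\em On complete developable
submanifolds in complex Euclidean spaces}, Comm. Anal. Geom. \textbf{10}
(2002), 611--646.

\end{thebibliography}

\end{document}
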